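\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\VA}{\mathrm{VA}}
\newcommand{\Vir}{\mathrm{Vir}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\vac}{|0\rangle}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

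\title[Not every vertex algebra is a singular commutative ring]{Not every vertex algebra is a singular commutative ring in the sense of Borcherds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borcherds attaches an ordinary vertex algebra to each of his ``singular commutative rings'', and Cliff proved that the resulting functor is not an equivalence. We prove that it is not even essentially surjective: we give a graded vertex algebra, strongly generated by six vectors of weight one, which embeds in no vertex algebra in its image. We also give a criterion for lying in the image, which applies to the enveloping vertex algebras of all finite semisimple Lie conformal algebras. Finally, we show that Cliff's modification of the functor is a localization.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Borcherds \cite{Bor} proposed to treat vertex algebras as commutative rings whose multiplication is allowed to have singularities. He defines $(A,H,S)$-vertex algebras for any suitable input data, and for one choice $(A,H,S_B)$ he shows that each of them determines an ordinary vertex algebra. This gives a functor
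\[
\Phi:\VA(A,H,S_B)\to\VA .
\]
Lattice vertex algebras are in its image, and Borcherds asked about the other standard examples \cite[Problem 5.5]{Bor}.

Cliff \cite[\S9]{Cl} proved that $\Phi$ is not an equivalence. She showed that the conformal embedding of $\Vir_1$ in a rank one lattice vertex algebra does not lift to a morphism into Borcherds's lattice object. Her argument does not say whether it is an object or a morphism that is missing. It therefore leaves open whether every vertex algebra arises from Borcherds's construction, and she asks whether a weaker notion of morphism might remove the obstruction. Our main result is that objects are missing.

\begin{thm}[Theorem \ref{thm:counter}]\label{thm:A}
There is a graded vertex algebra $V=\bigoplus_{n\ge0}V_n$, with $V_0=\BC\vac$ and $\dim V_n<\infty$, strongly generated by six vectors of weight one, which is not isomorphic to a vertex subalgebra of $\Phi(M)$ for any $(A,H,S_B)$-vertex algebra $M$. In particular $\Phi$ is not essentially surjective, and no change in the notion of morphism can make it an equivalence.
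\end{thm}

The reason is that a product in $M$ depends on the position of a field in two ways. It is a rational function of variables $x_i$, and its coefficients have Taylor expansions in variables $z_i$. The usual operator product is recovered by putting $x_i=z_i$. We let the functions $1/t$ and $1/(t-c)$, with $c\neq0$, act on a delta function at $t=0$. The pole of $1/t$ forces the coordinate $t$ to follow $x$ rather than $z$. The function $1/(t-c)$ then produces a pole at $x=c$, which $S_B$ does not permit.

The image of $\Phi$ nevertheless contains many familiar objects.

\begin{thm}[Theorem \ref{thm:linear} and Example \ref{eg:linear}]\label{thm:B}
The following vertex algebras lie in the essential image of $\Phi$:
\begin{enumerate}
\item the universal affine vertex algebra of any Lie algebra with any invariant symmetric bilinear form;
\item the enveloping vertex algebra of any finite semisimple Lie conformal algebra, twisted by any $\BC$-valued $2$-cocycle; for example, $\Vir_c$ for every $c$.
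\end{enumerate}
\end{thm}

Since $\Vir_1$ has a preimage, Cliff's computation now gives the following.

\begin{cor}
The functor $\Phi$ is neither essentially surjective nor full.
\end{cor}

Anguelova and Bergvelt \cite{AB} recorded the affine case of Borcherds's problem as open. Yanagida \cite{Yan} later stated a solution for affine and Virasoro algebras, in a paper which extends Borcherds's twisting construction to noncommutative bialgebras. We claim no priority for those two cases, and our proof does not use his construction. Patnaik \cite{Pat} studied the vertex algebras which come from bicharacters. Theorem \ref{thm:A} concerns arbitrary $(A,H,S_B)$-vertex algebras.

For an open affine $X\subset\mathbb{A}^1$, Cliff also introduced input data $(A,H,S_X)$ and a functor $\Phi_X$ to the category $\VA(X)$ of vertex algebras on $X$. She proved that $\Phi_X$ has a section \cite[\S\S4, 6, 7]{Cl}. For these data, changing the morphisms does give an equivalence.

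\begin{thm}[Theorem \ref{thm:loc}]\label{thm:C}
Let $\CW$ be the class of morphisms which $\Phi_X$ sends to isomorphisms. Then $\Phi_X$ induces an equivalence $\VA(A,H,S_X)[\CW^{-1}]\simeq\VA(X)$.
\end{thm}

\subsection{Future directions}
The vertex algebra of Theorem \ref{thm:A} has no conformal vector (Remark \ref{rmk:conformal}). We do not decide whether every vertex \emph{operator} algebra lies in the image of $\Phi$. In particular, our results say nothing about the moonshine module, or about proper quotients of the algebras in Theorem \ref{thm:B}.

\subsection{Notation and conventions}
The ground field is $\BC$, the category $A$ is that of vector spaces, and $H=\BC[\del]$. All algebras and their morphisms are unital. We write $[n]=\{1,\dots,n\}$, $x_{ij}=x_i-x_j$ and $z_{ij}=z_i-z_j$. For a finite set $I$, let $P(I)$ be the ring generated by the $x_{ij}$ with $i,j\in I$, and let $Q(I)$ be the result of inverting those with $i\ne j$. When these rings act on series in the $z_i$, they do so through $x_{ij}\mapsto z_{ij}$.

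\subsection{Structure of the paper}
Sections \ref{sec:AHS} and \ref{sec:fields} contain background. Theorems \ref{thm:C}, \ref{thm:B} and \ref{thm:A} are proved in Sections \ref{sec:loc}, \ref{sec:linear} and \ref{sec:counter} respectively. Section \ref{sec:counter} depends only on Section \ref{sec:AHS}.

\section{Background: $(A,H,S)$-vertex algebras}\label{sec:AHS}

We write out the definitions of \cite[\S3]{Bor} and \cite[\S3]{Cl} in components.

An \emph{$H$-functor} is a functor $M$ from finite sets (including the empty set) to vector spaces, with commuting operators $\del_i$ $(i\in I)$ on each $M(I)$, such that
\[
\del_j\,\alpha_*=\alpha_*\sum_{\alpha(i)=j}\del_i\qquad\text{for every }\alpha:I\to J .
\]
Its value on a one-point set is written $M(1)$, and the operator on $M(1)$ is written $T$.

For $I=I_1\sqcup\dots\sqcup I_n$, let $S_B(I_1:\dots:I_n)$ be the ring of rational functions generated by the $x_{ij}^{\pm1}$ with $i$ and $j$ in different parts. If at least two parts are nonempty, this ring is a localization of $P(I)$. Put
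\begin{equation}\label{eq:extension}
M(I_1:\dots:I_n)=M(I)\otimes_\BC S_B(I_1:\dots:I_n).
\end{equation}
Here $\del_i$ acts as $\del_i\otimes1+1\otimes\del_{x_i}$, and maps of sets act on both factors.

\begin{defn}
An \emph{$(A,H,S_B)$-vertex algebra} is an $H$-functor $M$ with maps
\[
\mu:M(I)\otimes M(J)\to M(I:J)
\]
which are natural in $I$ and $J$, commute with the $\del_i$, are commutative and associative, and have a unit in $M(\emptyset)$. To state associativity one extends $\mu$ linearly over the rings $S_B$; the two sides then lie in $M(I:J:K)$.
\end{defn}

An \emph{$(A,H,S_X)$-vertex algebra} is defined in the same way, with three changes. Each $M(I)$ is a module over $\CO(X^I)$, compatibly with the $\alpha_*$ and the $\del_i$. The space $M(I_1:\dots:I_n)$ is the localization of $M(I)$ at the $x_{ij}$ with $i,j$ in different parts. The map $\mu$ is linear over $\CO(X^I)\otimes\CO(X^J)$.

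In both settings we have Borcherds's Taylor expansion
\[
\theta:M(I)\to M(1)[\![z_i]\!]_{i\in I},\qquad \theta(f)=\pi_*\exp\Big(\sum_i z_i\del_i\Big)f,
\]
where $\pi$ is the map from $I$ to a point. It carries $\del_i$ to $\del_{z_i}$, and $\alpha_*$ to the substitution $z_i\mapsto z_{\alpha(i)}$. For $a,b\in M(1)$, write $\mu(a,b)$ as a finite sum $\sum_kh_kx_{12}^k$ with $h_k\in M(\{1,2\})$, and put
\begin{equation}\label{eq:Y}
Y(a,w)b=\sum_kw^k\,\theta(h_k)(w,0).
\end{equation}
This makes $M(1)$ a vertex algebra with translation operator $T$, whose vacuum is the image of the unit. It is $\Phi(M)$ in the first setting \cite[Theorem 4.3]{Bor}, and $\Phi_X(M)$ in the second \cite[\S4]{Cl}. In the second setting it is a \emph{vertex algebra on $X$} in the sense of \cite{HL}: it is an $\CO(X)$-module, and for $\varphi,\psi\in\CO(X)$ we have $[T,\varphi]=\varphi'$ and
\begin{equation}\label{eq:overX}
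Y(\varphi a,z)(\psi b)=\varphi(x+z)\psi(x)\,Y(a,z)b .
\end{equation}

\section{Background: fields in several variables}\label{sec:fields}

Let $V$ be a vertex algebra, and put
\[
\widehat V(I)=\Big\{f\in V[\![z_i]\!]_{i\in I}\ :\ \sum_i\del_{z_i}f=Tf\Big\}.
\]
With differentiation and substitution this is an $H$-functor, and $\widehat V(I)$ is a $P(I)$-module. We identify $\widehat V(1)$ with $V$ by evaluating at $0$. The map $\theta$ for $\widehat V$ is then the inclusion.

Given finite sets $I$ and $J$, a \emph{cross difference} is a $z_{ij}$ with $i\in I$ and $j\in J$. The \emph{expansion} of an element of $V[\![z]\!][\text{cross differences}^{-1}]$ is its image in $V(\!(w)\!)[\![z]\!]$ under $z_i\mapsto w+z_i$ $(i\in I)$. Expansion is injective. For $f\in\widehat V(I)$ and $g\in\widehat V(J)$, we denote by $f*g$ the element whose expansion is $Y(f,w)g$, if there is one. By uniqueness, $*$ is natural in $I$ and $J$, commutes with the $\del_i$, and is linear over $P(I)\otimes P(J)$.

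We recall the standard consequences of locality and associativity \cite[\S\S3.2, 4.5]{FBZ}. The series $Y(a_1,z_1)\cdots Y(a_n,z_n)\vac$ is the expansion in the region $|z_1|>\dots>|z_n|$ of an element
\[
\langle a_1,\dots,a_n\rangle\in V[\![z]\!][z_{ij}^{-1}]_{i\ne j},
\]
which is symmetric in the pairs $(a_i,z_i)$. The order of its pole along $z_i=z_j$ is at most that of $Y(a_i,z)a_j$ at $z=0$. Its Laurent expansion in $z_{12}$ is $\langle Y(a_1,z_{12})a_2,a_3,\dots\rangle$. Finally, under $z_i\mapsto w+z_i$ $(i\in I)$, the element $\langle a_I,b_J\rangle$ expands to $Y(\langle a_I\rangle,w)\langle b_J\rangle$.

Let $\CB(I)\subset\widehat V(I)$ be the space of those finite sums $\sum p\,\langle a_I\rangle$, with $p\in Q(I)$, which have no poles. This is a power series version of the factorization algebra of Beilinson and Drinfeld \cite[\S3.4]{BD}. We need only the following.

\begin{lemma}\label{lem:B}
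The spaces $\CB(I)$ form an $H$-subfunctor of $\widehat V$ with $\CB(1)=V$. For $f\in\CB(I)$ and $g\in\CB(J)$, the product $f*g$ exists, and it lies in the localization of $\CB(I\sqcup J)$ at the cross differences. This product is commutative and associative, with unit $\vac\in\CB(\emptyset)$.
\end{lemma}

\begin{proof}
Stability under $\del_i$ is clear, and stability under injections follows by inserting vacuum vectors. To put $z_1=z_2$ in an element of $\CB(I)$ is to take the constant term of its Laurent expansion in $z_{12}$. By the facts above, this is again a finite sum of the required form.

Let $f=\sum p\langle a_I\rangle$ and $g=\sum q\langle b_J\rangle$, and put $h=\sum pq\langle a_I,b_J\rangle$. Then $h$ expands to $Y(f,w)g$. Choose a product $D$ of cross differences, and a product $D'$ of differences within $I$ or within $J$, such that $DD'h$ is a power series. If $z_{ii'}$ is a factor of $D'$, then the expansion of $DD'h$ vanishes at $z_i=z_{i'}$. By injectivity so does $DD'h$, and the factor can be cancelled. Thus we may take $D'=1$, and $f*g=h$. Commutativity and associativity follow from this formula.
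\end{proof}

\section{From $(A,H,S_X)$-vertex algebras to vertex algebras on $X$}\label{sec:loc}

Let $V\in\VA(X)$. Let a function $\varphi(x_i)$ act on $\widehat V(I)$ as $\varphi(x+z_i)$, so that $x_{ij}$ acts as $z_{ij}$. By \eqref{eq:overX},
\[
\varphi(x+z_i)\langle\dots,a_i,\dots\rangle=\langle\dots,\varphi a_i,\dots\rangle .
\]
Hence Lemma \ref{lem:B} makes $\CB=\CB_V$ an $(A,H,S_X)$-vertex algebra. It is functorial in $V$, and $\Phi_X(\CB_V)=V$.

\begin{thm}\label{thm:loc}
Every $M\in\VA(A,H,S_X)$ is joined to $\CB_{\Phi_X(M)}$ by a natural chain of three morphisms, each of which induces the identity of $\Phi_X(M)$. Consequently $\Phi_X$ induces an equivalence $\VA(A,H,S_X)[\CW^{-1}]\simeq\VA(X)$.
\end{thm}

\begin{proof}
Put $V=\Phi_X(M)$. The map $\theta:M\to\widehat V$ is a morphism of $H$-functors and is linear over the rings $\CO(X^I)$, so it extends to localizations. We claim that
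\begin{equation}\label{eq:thetamult}
\theta(\mu(f,g))=\theta(f)*\theta(g)\qquad(f\in M(I),\ g\in M(J)).
\end{equation}
Let $\alpha:I\sqcup J\to\{1,2\}$ collapse each of the two parts. Since $\mu$ is natural and commutes with the $\del_i$,
\[
\alpha_*\exp\Big(\sum z_i\del_i\Big)\mu(f,g)=\mu(\theta f,\theta g)\quad\text{in }M(1:2)[\![z]\!].
\]
Apply $\theta$ to each coefficient, and evaluate the two new variables at $(w,0)$. The left side becomes the expansion of $\theta(\mu(f,g))$. By \eqref{eq:Y}, the right side becomes $Y(\theta f,w)\theta g$. This proves \eqref{eq:thetamult}.

It follows that the image $\theta M$ is an $(A,H,S_X)$-vertex algebra under $*$, and is a quotient of $M$. Localization commutes with finite intersections, so $\theta M\cap\CB_V$ is closed under $*$ as well. We obtain morphisms
\[
M\longrightarrow\theta M\longleftarrow\theta M\cap\CB_V\longrightarrow\CB_V .
\]
They are natural in $M$, and each is the identity of $V$ on a one-point set. After inverting $\CW$, they identify the functor $M\mapsto\CB_{\Phi_X(M)}$ with the identity. Since also $\Phi_X(\CB_V)=V$, the theorem follows.
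\end{proof}

\section{From Lie conformal algebras to $(A,H,S_B)$-vertex algebras}\label{sec:linear}

The tensor product in \eqref{eq:extension} is taken over $\BC$. To realize a vertex algebra over $S_B$, we therefore look for a subfunctor of $\CB$ which is closed under $*$ and has the form $M(I)\otimes_\BC P(I)$. We find one by multiplying products of generators by a fixed power of the Vandermonde determinant. This device is a relative of Borcherds's twisting by bicharacters, and of Roitman's embedding of free vertex algebras in lattice algebras \cite{Roi}.

\subsection{The commutative case}
Let $\fr$ be a vector space, let $V^0=\Sym(\BC[T]\otimes\fr)$ be the free commutative differential algebra on $\fr$, and write $a(z)=e^{zT}a$.

\begin{lemma}\label{lem:indep}
The map
\[
j:(V^0)^{\otimes I}\otimes P(I)\to\widehat{V^0}(I),\qquad \Big(\bigotimes_i v_i\Big)\otimes p\mapsto p\prod_ie^{z_iT}v_i,
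\]
is injective. That is, as $a$ runs over a basis of $\fr$, the series $\del^ka(z_i)$ are algebraically independent over $Q(I)$.
\end{lemma}

\begin{proof}
Any choice of polynomials $\varphi_a$ defines a homomorphism $V^0\to\BC$ which sends $\del^ka(z_i)$ to $\varphi_a^{(k)}(z_i)$. Now give the $z_i$ distinct complex values. By Hermite interpolation, finitely many of the numbers $\varphi_a^{(k)}(z_i)$ can be prescribed arbitrarily. So the coefficients of any relation vanish at all such values of the $z_i$.
\end{proof}

Fix an even integer $N>0$. For $a_1,\dots,a_n\in\fr$, put
\[
b^0(a_1,\dots,a_n)=\prod_{p<q}z_{pq}^N\cdot a_1(z_1)\cdots a_n(z_n).
\]
Let $M^0\subset\widehat{V^0}$ be the $H$-subfunctor generated by these elements, for all $n\ge0$. Thus $M^0(I)$ is spanned over $\BC$ by the $\alpha_*\del^\beta b^0(a_1,\dots,a_n)$, where $\alpha:[n]\to I$ and $\beta$ is a multi-index.

\begin{lemma}\label{lem:free}
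We have $M^0(1)=V^0$, and the multiplication map $M^0(I)\otimes_\BC P(I)\to\widehat{V^0}(I)$ is injective.
\end{lemma}

\begin{proof}
Fix $\alpha:[n]\to I$, with fibres of sizes $n_i$. The summand
\[
C=\bigotimes_i\Sym^{n_i}(\BC[T]\otimes\fr)\subset(V^0)^{\otimes I}
\]
is the space of coinvariants of $\BC[T_1,\dots,T_n]\otimes\fr^{\otimes n}$ under the permutations preserving $\alpha$. Put $D_p=\del/\del T_p$, and consider the operators
\[
\Theta_0=\prod_{\substack{p<q\\ \alpha(p)=\alpha(q)}}(D_p-D_q)^N,\qquad
\Theta=\prod_{\substack{p<q\\ \alpha(p)\ne\alpha(q)}}\big(x_{\alpha(p)\alpha(q)}+D_p-D_q\big)^N .
\]
Since $N$ is even, they descend to $C$ and $C\otimes P(I)$ respectively, where they depend only on the $n_i$. The operator $\Theta_0$ is surjective, because a nonzero differential operator with constant coefficients is surjective on polynomials. The operator $\Theta$ is injective, because it is multiplication by a nonzero element of $P(I)$ plus terms which lower the degree in the $T_p$.

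Now $D_p$ acts on $e^{\sum w_pT_p}$ as multiplication by $w_p$. Hence
\[
\sum_\beta\frac{w^\beta}{\beta!}\,\alpha_*\del^\beta b^0(a_1,\dots,a_n)=j\,\Theta\,\Theta_0\big(e^{\sum w_pT_p}\,a_1\otimes\dots\otimes a_n\big).
\]
As the $a_p$ vary, the coefficients of the right side span $j\Theta(C\otimes1)$. Summing over all $(n_i)$ gives $M^0(I)=j\Theta((V^0)^{\otimes I}\otimes1)$. Both assertions follow, since $j\Theta$ is injective and $P(I)$-linear, and $\Theta=1$ when $I$ is a point.
\end{proof}

\subsection{The criterion}
Put $K=t^{-1}\BC[t^{-1}]$. Consider the following conditions on a vertex algebra $V$, a subspace $\fr\subset V$, and an even integer $N>0$.
\begin{enumerate}
\item[(L1)] For $a,b\in\fr$ and $k\ge0$, the product $a_{(k)}b$ lies in $\BC[T]\fr+\BC\vac$, and it is zero for $k\ge N$.
\item[(L2)] The map $a\otimes t^k\mapsto a_{(k)}$ identifies $\fr\otimes K$ with a Lie algebra $\fn$ of operators on $V$, and $u\mapsto u\vac$ is a bijection $U(\fn)\to V$.
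\item[(L3)] There are a vector space $\fe\supset\fr$ and a linear map $\varrho:\fr\to\End(\fe)[\del_t]$, with values of order less than $N$, such that
\[
(a\otimes\varphi)\cdot f=\varphi\,\varrho(a)f
\]
defines a representation of $\fn$ on $E=\fe\otimes K$, and $[\xi,\zeta]=\xi\cdot\zeta-\zeta\cdot\xi$ for all $\xi,\zeta\in\fn\subset E$.
\end{enumerate}

\begin{thm}\label{thm:linear}
If \textup{(L1)--(L3)} hold, then $V\cong\Phi(M)$ for some $(A,H,S_B)$-vertex algebra $M$.
\end{thm}

\begin{eg}\label{eg:linear}
For the algebras of Theorem \ref{thm:B}, conditions (L1) and (L2) hold for large $N$ by the construction of enveloping vertex algebras \cite[\S4.7]{Kac}. The central cocycle vanishes on $\fn$, so it plays no role in (L3).

For the currents of a Lie algebra $\fg$, take $\fr=\fg$ and $\fe=U(\fg)$, and let $\varrho(a)$ be left multiplication by $a$. For the Virasoro algebra, $\omega\otimes\varphi$ is the vector field $-\varphi\del_t$; take $\fe=\fr=\BC\omega$ and $\varrho(\omega)=-\del_t$. For the semidirect sum of the two, take $\fe=\BC\omega\oplus U(\fg)$ and $\varrho(\omega)=-\del_t$, and let $\varrho(a)$ be zero on $\omega$ and left multiplication on $U(\fg)$. In each case (L3) is immediate, and it is preserved by finite direct sums. By D'Andrea and Kac \cite{DK}, every finite semisimple Lie conformal algebra is a direct sum of algebras of these three kinds. This gives Theorem \ref{thm:B}.
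\end{eg}

To prove Theorem \ref{thm:linear} we compare $V$ with $V^0$. We use the affine action attached to a $1$-cocycle, as in the theory of left-symmetric algebras \cite{Bur}. Let $\xi\in\fn$ act on $\Sym(E)$ as multiplication by $\xi$, plus the derivation extending $f\mapsto\xi\cdot f$. By (L3) this is a representation. Define
\[
\sigma_0:V\to\Sym(E),\qquad u\vac\mapsto u\cdot1\quad(u\in U(\fn)).
\]
This map commutes with $T$, where $T=-\del_t$ on $E$. We identify $E$ with $\BC[T]\otimes\fe$ by $e\otimes t^{-1}\leftrightarrow e$, so that $e(z)=e\otimes(t-z)^{-1}$.

A linear projection $\fe\to\fr$ induces a homomorphism $\Sym(E)\to V^0$ of differential algebras. Let $\sigma:V\to V^0$ be its composition with $\sigma_0$. By the Poincar\'e--Birkhoff--Witt theorem, $\sigma$ induces the identity of $\Sym(\fn)$ on associated graded spaces. So $\sigma$ is a bijection commuting with $T$.

\begin{lemma}\label{lem:shape}
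For $a_1,\dots,a_n\in\fr$, the element $\sigma_0\langle a_1,\dots,a_n\rangle$ is the sum of $a_1(z_1)\cdots a_n(z_n)$ and finitely many terms
\[
c\,\prod_{i\in J}e_i(z_i),\qquad J\subsetneq[n],\quad e_i\in\fe,\quad c\in P([n])\prod_{\{i,j\}\not\subset J}z_{ij}^{-N}.
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $a^+(z)=\sum_{k\ge0}a_{(-k-1)}z^k$. Commuting the other modes of $a_1$ to the right gives the usual recursion (compare \cite{FZ}):
\begin{equation}\label{eq:rec}
\langle a_1,\dots,a_n\rangle=a_1^+(z_1)\langle a_2,\dots,a_n\rangle
+\sum_{j\ge2}\sum_{k=0}^{N-1}\frac{\langle a_2,\dots,(a_1)_{(k)}a_j,\dots,a_n\rangle}{z_{1j}^{k+1}} .
\end{equation}
Apply $\sigma_0$. By (L1), each numerator in the double sum becomes a combination of derivatives of expressions covered by the inductive hypothesis, and it does not involve $z_1$.

The operator $a_1^+(z_1)$ becomes multiplication by $a_1(z_1)$ plus a derivation. The derivation sends a factor $e(z_j)$ to a sum of terms $e'\otimes(t-z_1)^{-1}(t-z_j)^{-k-1}$, with $e'\in\fe$ and $k<N$. By partial fractions, such a term equals
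\begin{equation}\label{eq:pf}
\frac{e'(z_1)}{z_{1j}^{k+1}}-\sum_{l=0}^k\frac{\del^le'(z_j)}{l!\,z_{1j}^{k+1-l}} .
\end{equation}

Fix a basis of $\fe$. We have now written $\sigma_0\langle a_1,\dots,a_n\rangle$ as a $Q([n])$-linear combination of monomials in the $\del^le(z_i)$. This expression has three properties.
\begin{enumerate}
\item[(i)] Each monomial has at most one factor at $z_1$, and that factor is not differentiated.
\item[(ii)] Each coefficient has a pole of order at most $N$ along $z_1=z_j$.
\item[(iii)] If a monomial has factors at both $z_1$ and $z_j$, then its coefficient has no pole along $z_1=z_j$.
\end{enumerate}
For (iii), note that a factor at $z_1$ arises in only two ways. Multiplication by $a_1(z_1)$ creates no pole. The first term of \eqref{eq:pf} creates a pole only along $z_1=z_j$, and it removes the factor at $z_j$, which by induction was the only factor there.

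By Lemma \ref{lem:indep}, applied to $\fe$, the expression in monomials is unique. Since $\langle a_1,\dots,a_n\rangle$ is symmetric, (i)--(iii) hold with any index in place of $1$. This gives the stated form of the terms. Only multiplication by $a_1(z_1)$ increases the number of factors, so the part with $n$ factors is $a_1(z_1)\cdots a_n(z_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
For $a_1,\dots,a_n\in\fr$, put
\[
b(a_1,\dots,a_n)=\prod_{p<q}z_{pq}^N\cdot\langle a_1,\dots,a_n\rangle\in\CB([n]).
\]
Let $\CA(I)\subset\CB(I)$ be the $P(I)$-span of all the $\alpha_*\del^\beta b(a_1,\dots,a_n)$. This is an $H$-subfunctor. For families $a_I$ and $a'_J$ in $\fr$ we have
\[
b(a_I)*b(a'_J)=b(a_I,a'_J)\prod_{p\in I,\ q\in J}z_{pq}^{-N}.
\]
Hence $\CA(I)*\CA(J)$ lies in the localization of $\CA(I\sqcup J)$ at the cross differences.

By Lemma \ref{lem:shape}, $\sigma b(a_1,\dots,a_n)-b^0(a_1,\dots,a_n)$ is a $P([n])$-linear combination of elements $b^0$ in proper subsets of the variables. By induction on $n$, it follows that $\sigma\CA(I)=P(I)\cdot M^0(I)$ for all $I$.

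Put $M=\sigma^{-1}(M^0)$, which is an $H$-subfunctor of $\CA$. By Lemma \ref{lem:free}, we have $M(1)=V$, and multiplication gives isomorphisms $M(I)\otimes_\BC P(I)\cong\CA(I)$. Therefore the evaluation $x_{ij}\mapsto z_{ij}$ is injective on $M(I_1:\dots:I_n)$. If at least two parts are nonempty, its image is the corresponding localization of $\CA(I)$. Evaluation commutes with the $\del_i$ and with maps of sets.

Define $\mu(f,g)\in M(I:J)$ to be the element which evaluates to $f*g$. If $I$ or $J$ is empty, this is scalar multiplication, because $M(\emptyset)=\BC\vac$. Each axiom for $\mu$ can be checked after evaluation, where it follows from Lemma \ref{lem:B} and the linearity of $*$ over $P(I)\otimes P(J)$. Finally, $\theta$ is the inclusion of $M$ in $\widehat V$. So for $a,a'\in V$, the right side of \eqref{eq:Y} is $\langle a,a'\rangle(w,0)$, which is the original $Y(a,w)a'$. Thus $\Phi(M)=V$.
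\end{proof}

\section{The failure of Borcherds's functor to be essentially surjective}\label{sec:counter}

Let $\CO$ be the subalgebra of $\BC[\lambda](\!(t)\!)$ generated by
\[
\lambda,\qquad \nu=\lambda^2t,\qquad \gamma=\frac1t,\qquad \eta=\frac{\lambda}{1-\lambda t},\qquad \eps=\lambda e^{\lambda t}.
\]
It is stable under $T=\del_t$, since
\[
T\lambda=0,\qquad T\nu=\lambda^2,\qquad T\gamma=-\gamma^2,\qquad T\eta=\eta^2,\qquad T\eps=\lambda\eps .
\]
Let $\CN=\BC[\lambda,\tau]$, and let $T$ act on $\CN$ as multiplication by $\tau$. Write $m$ for the element $1\in\CN$. For $h\in\CO$, define a field on $\CN$ by
\[
h(z-\del_\tau)=\sum_{j\ge0}\frac{(-1)^j}{j!}\,(T^jh)\big|_{t=z}\ \del_\tau^j .
\]
By Taylor's formula, this is multiplicative in $h$.

Put $V=\CO\oplus\CN$, with vacuum $1\in\CO$. For $h,h_1\in\CO$ and $n,n_1\in\CN$, define
\begin{align*}
Y(h,z)h_1&=(e^{zT}h)h_1, & Y(h,z)n&=h(z-\del_\tau)n,\\
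Y(n,z)h&=e^{z\tau}h(-z-\del_\tau)n, & Y(n,z)n_1&=0 .
\end{align*}

\begin{lemma}
These formulas make $V$ a vertex algebra. It is graded, with $V_0=\BC\vac$ and finite-dimensional weight spaces, and it is strongly generated by the six vectors $\lambda,\nu,\gamma,\eta,\eps,m$, each of weight one.
\end{lemma}

\begin{proof}
The vacuum axioms are clear. The identity $[T,Y(v,z)]=\del_zY(v,z)$ follows from $[\tau,\del_\tau]=-1$. The fields $Y(h,z)$ commute with one another, and any product of two fields $Y(n,z)$ is zero. Both products of $Y(h,z)$ with $Y(n,w)$ vanish on $\CN$. On $h_1\in\CO$ they give the two expansions of
\[
e^{w\tau}\,h(z-w-\del_\tau)\,h_1(-w-\del_\tau)\,n .
\]
The order of the pole at $z=w$ is bounded in terms of $h$ and $\deg_\tau n$. This proves locality.

Give $\lambda$, $\tau$ and $m$ weight $1$, and give $t$ weight $-1$. The five generators of $\CO$ then have weight $1$, and the formulas for $Y$ are homogeneous. The remaining assertions follow, since $\CN$ is spanned by the $\lambda^aT^bm$.
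\end{proof}

\begin{thm}\label{thm:counter}
There is no $(A,H,S_B)$-vertex algebra $M$ such that $V$ is isomorphic to a vertex subalgebra of $\Phi(M)$.
\end{thm}

Suppose that $V\subset U=\Phi(M)$. The proof has four steps.
\begin{description}
\item[Step 1] We write the products in $M$ as functions of two sets of variables, and show that $\lambda$, $\nu$ and $\eps$ never produce poles.
\item[Step 2] We record the product of $h\in\CO$ with $m$ as an element $G(h)$ of $U[\![z]\!][x^{\pm1}]$, and prove that $G$ has a divisibility property along $x=z$.
\item[Step 3] We use $\eps$ to pass from $G$ to a nonzero $\BC(\lambda)$-linear map with the same property.
\item[Step 4] We use $\gamma$ and $\eta$ to show that no such map exists.
\end{description}

\subsection{Step 1: Products in two sets of variables}
For $a_1,\dots,a_n\in U$, let $\mu(a_1,\dots,a_n)\in M(1:\dots:n)$ be the iterated product, and put
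\[
F(a_1,\dots,a_n)=(\theta\otimes1)\mu(a_1,\dots,a_n)\in U[\![z_1,\dots,z_n]\!]\otimes_\BC Q([n]).
\]
The $x_i$ and $z_i$ are independent variables here. The function $F$ is symmetric in the triples $(a_i,z_i,x_i)$. Replacing $a_i$ by $Ta_i$ has the effect of applying $\del_{z_i}+\del_{x_i}$. Let $o(a,b)\ge0$ be the order of the pole of $\mu(a,b)$.

\begin{lemma}\label{lem:F}
\leavevmode
\begin{enumerate}
\item The pole of $\mu(a_1,\dots,a_n)$ along $x_i=x_j$ has order at most $o(a_i,a_j)$. The same is true of $F(a_1,\dots,a_n)$.
\item If we substitute $z_1=z_2+w$ and $x_1=x_2+w$ in $F(a_1,\dots,a_n)$ and expand in $w$, we obtain $F(Y(a_1,w)a_2,a_3,\dots,a_n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry we may take $(i,j)=(1,2)$. Write $\mu(a_1,a_2)=\sum_kh_kx_{12}^k$. By associativity,
\begin{equation}\label{eq:assoc}
\mu(a_1,\dots,a_n)=\sum_kx_{12}^k\,\mu(h_k,a_3,\dots,a_n).
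\end{equation}
Each $\mu(h_k,a_3,\dots,a_n)$ lies in $M(\{1,2\}:3:\dots:n)$, so it has no pole along $x_1=x_2$. This proves (1).

Let $\alpha$ merge the point $1$ into the point $2$. The substitution in (2) sends $x_{12}^k$ to $w^k$. On the other factor in \eqref{eq:assoc} it corresponds, under $\theta\otimes1$, to the operator $\alpha_*e^{w\del_1}$. This operator commutes with $\mu$, and $\sum_kw^k\alpha_*e^{w\del_1}h_k=Y(a_1,w)a_2$ by \eqref{eq:Y}. This proves (2).
\end{proof}

Call $a\in U$ \emph{regular} if $o(a,b)=0$ for all $b\in U$.

\begin{lemma}\label{lem:regular}
The vectors $\lambda$, $\lambda^2$, $\nu$ and $\eps$ are regular.
\end{lemma}

\begin{proof}
We have $\mu(Ta,b)=\del_1\mu(a,b)$. Looking at the most singular term gives
\begin{equation}\label{eq:raise}
o(a,b)>0\quad\Longrightarrow\quad o(Ta,b)=o(a,b)+1 .
\end{equation}
So a vector killed by a power of $T$ is regular. This applies to $\lambda$, $\lambda^2$ and $\nu$.

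By Lemma \ref{lem:F}(1), the product $\mu(\lambda,\eps,b)$ has a pole only along $x_2=x_3$, of order at most $o(\eps,b)$. By \eqref{eq:assoc} and \eqref{eq:Y}, merging its first two points gives $\mu(\lambda\eps,b)$. Thus $o(T\eps,b)=o(\lambda\eps,b)\le o(\eps,b)$, and \eqref{eq:raise} forces $o(\eps,b)=0$.
\end{proof}

\subsection{Step 2: Divisibility}
For $h\in\CO$, put
\[
G(h)=F(h,m)\big|_{z_1=z,\ x_1=x,\ z_2=x_2=0}\in U[\![z]\!][x^{\pm1}].
\]
Thus $G(h)$ involves only finitely many powers of $x$. We have
\begin{equation}\label{eq:G}
G(Th)=(\del_z+\del_x)G(h),\qquad G(h)\big|_{x=z}=Y(h,z)m .
\end{equation}
Extend $G$ linearly over $\BC[z]$, and put $y=\nu-z\lambda^2\in\CO[z]$.

\begin{lemma}\label{lem:div}
For all $h\in\CO$ and $k\ge0$, the element $G(hy^k)$ is divisible by $(x-z)^k$ in $U[\![z]\!][x^{\pm1}]$.
\end{lemma}

\begin{proof}
Consider $F(h,y,\dots,y,m)$, with $k$ copies of $y$, defined by multilinearity over $\BC[z]$. Give the pair of variables attached to $h$ the value $(z,x)$, the pair attached to the $p$th copy of $y$ the value $(z,\xi_p)$, and the pair attached to $m$ the value $(0,0)$. Since $\nu$ and $\lambda^2$ are regular, the result is a polynomial
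\[
\Psi\in U[\![z]\!][x^{\pm1}][\xi_1,\dots,\xi_k].
\]

By Lemma \ref{lem:F}(2), putting $\xi_p=z$ deletes the $p$th copy of $y$ and replaces $m$ by
\[
Y(\nu,z)m-zY(\lambda^2,z)m=0 .
\]
Hence $\Psi$ is divisible by $\prod_p(\xi_p-z)$. By the same lemma with $w=0$, putting $\xi_1=\dots=\xi_k=x$ in $\Psi$ gives $G(hy^k)$.
\end{proof}

\subsection{Step 3: Passage to $\BC(\lambda)$}
Fix $h\in\CO$. Since $\eps$ is regular, $F(\eps,h,m)$ has a pole only along $x_2=x_3$. Give its three pairs of variables the values $(z+w,x+w)$, $(z,x)$ and $(0,0)$. We have $Y(\eps,w)h=e^{\lambda w}\eps h$, so Lemma \ref{lem:F}(2) shows that
\[
\sum_{j\ge0}\frac{w^j}{j!}\,G(\lambda^j\eps h)\in U[\![z,w]\!][x^{\pm1}].
\]
Therefore the powers of $x$ occurring in $G(\lambda^j\eps h)$ lie in a finite range which is \emph{independent of $j$}.

Let $W=\Hom_\BC(\BC[\lambda],U)$, and make it a $\BC[\lambda]$-module by $(\lambda\psi)(q)=\psi(\lambda q)$. By the uniform bound just proved, the rule $q\mapsto G(q\eps h)$ defines an element
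\[
\widetilde G(h)\in W[\![z]\!][x^{\pm1}].
\]
The map $\widetilde G$ is $\BC[\lambda]$-linear, and we extend it linearly over $\BC[z]$. By \eqref{eq:G},
\[
(\del_z+\del_x)\widetilde G(h)=\widetilde G(Th+\lambda h),\qquad \widetilde G(1)\big|_{x=z}=e^{\lambda z}\psi_0,
\]
where $\psi_0(q)=q\lambda m$.

Divisibility by $(x-z)^k$ is equivalent to the vanishing at $x=z$ of the $x$-derivatives of order less than $k$. This can be tested on each $q$ separately. So by Lemma \ref{lem:div}, $\widetilde G(hy^k)$ is divisible by $(x-z)^k$.

Put $\BF=\BC(\lambda)$. No nonzero element of $\BC[\lambda]$ kills $\psi_0$, and $\BF$ is an injective $\BC[\lambda]$-module. Hence there is a $\BC[\lambda]$-linear map $\phi:W\to\BF$ with $\phi(\psi_0)=1$. Define
\[
L(h)=e^{-\lambda z}\phi\big(\widetilde G(h)\big)\in\Lambda,\qquad\text{where }\Lambda=\BF[\![z]\!][x^{\pm1}].
\]

The map $L$ extends $\BF$-linearly to $\CO\otimes_{\BC[\lambda]}\BF$. With $c=\lambda^{-1}$, this ring contains $t=\lambda^{-2}\nu$, $t^{-1}=\gamma$ and $(t-c)^{-1}=-\eta$. So it contains
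\[
R=\BF[t,\,t^{-1},\,(t-c)^{-1}].
\]
Extend $L$ linearly over $\BF[z,x]$. Since $y=\lambda^2(t-z)$, we have shown that for all $h\in R$ and $k\ge0$,
\begin{equation}\label{eq:L}
L(\del_th)=(\del_z+\del_x)L(h),\qquad L\big(h\,(t-z)^k\big)\in(x-z)^k\Lambda .
\end{equation}
We have also shown that $L(1)|_{x=z}=1$.

\subsection{Step 4: The two poles}
The next lemma contradicts the last statement, and so completes the proof of Theorem \ref{thm:counter}.

\begin{lemma}
If an $\BF$-linear map $L:R\to\Lambda$ satisfies \eqref{eq:L}, then $L(1)=0$.
\end{lemma}

\begin{proof}
Put $u=x-z$ and $s=t-x=(t-z)-u$. By \eqref{eq:L}, we have $L(hs^k)\in u^k\Lambda$ for all $h\in R$. The substitution $z=x-u$ gives embeddings
\[
\Lambda\subset\BF[\![x,u]\!][x^{-1}]\subset\BF(\!(x)\!)[\![u]\!].
\]

Let $p_k=L(s^k)$. Since $(\del_t+\del_x)s=0$, the element $p_k$ is killed by $\del_z+\del_x$. Its most singular term shows that it has no pole in $x$. It is therefore a polynomial in $u$ with coefficients in $\BF[\![z]\!]$, and these coefficients are constant. Thus $p_k\in u^k\BF[u]$.

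For $a\in\{0,c\}$ we have $t-a=(x-a)+s$, so that
\[
\frac{(x-a)^n}{t-a}=\sum_{k<n}(-s)^k(x-a)^{n-1-k}+\frac{(-s)^n}{t-a}.
\]
Apply $L$. The last term becomes divisible by $u^n$. Dividing by $(x-a)^n$ and letting $n$ grow, we obtain
\begin{equation}\label{eq:series}
L\Big(\frac1{t-a}\Big)=\sum_{k\ge0}\frac{(-1)^kp_k(u)}{(x-a)^{k+1}}\qquad\text{in }\BF(\!(x)\!)[\![u]\!].
\end{equation}

First take $a=0$. The left side lies in $x^{-N}\BF[\![x,u]\!]$ for some $N$. Hence $p_k=0$ for all $k\ge N$.

Suppose that some $p_k$ is nonzero, and choose the largest such $k$. Now take $a=c$ in \eqref{eq:series}, and clear denominators:
\[
(x-c)^{k+1}L\Big(\frac1{t-c}\Big)=\sum_{j\le k}(-1)^jp_j(x-z)\,(x-c)^{k-j}.
\]
Both sides lie in $\Lambda$, so this is an identity in $\Lambda$. Because $c\ne0$, we may put $x=c$. This gives $p_k(c-z)=0$, so $p_k=0$, a contradiction. Hence every $p_k$ vanishes, and in particular $L(1)=p_0=0$.
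\end{proof}

\begin{rmk}
The vectors $\lambda$ and $\eps$ serve only to make the example graded. One obtains a smaller, ungraded counterexample from
\[
\CO=\BC[t,t^{-1},(t-1)^{-1}],\qquad \CN=\BC[\tau],
\]
with the same formulas for $Y$. In the proof, take $y=t-z$, and replace Step 3 by putting $L=\phi\circ G$ for any linear form $\phi$ on $U$ with $\phi(m)=1$.
\end{rmk}

\begin{rmk}\label{rmk:conformal}
No vertex algebra containing $V$ has a conformal vector. Indeed, $T^2\nu=0$ implies that $Y(\nu,z)$ is a polynomial in $z$, so $\nu$ is central. A conformal vector $\omega$ would then give $T\nu=\omega_{(0)}\nu=0$, whereas $T\nu=\lambda^2$. A counterexample among vertex operator algebras would therefore need a different construction.
\end{rmk}

\end{document}
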